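\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathsf H}
\newcommand{\I}{\mathsf I}
\newcommand{\D}{\mathsf D}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\wh}[1]{\widehat{#1}}
\title{Fourier entropy of threshold functions by gap coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Shmalo's theorem that linear threshold functions, and more generally regular Boolean functions, satisfy the Fourier entropy--influence inequality. A Fourier set is described by the gaps between its consecutive elements. Parseval's identity, applied to restrictions, shows that a gap is at least $k$ with probability at most $k^{-1/2}$, so each element costs a bounded number of bits. This yields the full theorem, with constant $8.914$ in place of $8.937$. The same argument improves the bounds for Boolean combinations of regular functions.
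\end{abstract}
\maketitle

\section{Introduction}

Let $f:\bits^n\to\bits$, and give the cube the uniform measure. Put $\chi_S(x)=\prod_{i\in S}x_i$ and $\wh f(S)=\E[f\chi_S]$, and let $\Inf_i(f)$ be the probability that flipping coordinate $i$ changes $f$. The Fourier entropy and the total influence of $f$ are
\[
 \HH(f)=\sum_{S\subseteq[n]}\wh f(S)^2\log\frac1{\wh f(S)^2},
 \qquad
 \I(f)=\sum_{i=1}^n\Inf_i(f).
\]
We write $\log$ for the binary logarithm and $\ln$ for the natural one. Friedgut and Kalai \cite{FK96} conjectured that $\HH(f)\le C\,\I(f)$ with a universal constant $C$; this is the Fourier entropy--influence (FEI) conjecture. Shmalo \cite{Shmalo26} proved it for regular functions, even with $\I(f)$ replaced by the smaller quantity
\[
 \D(f)=\sum_{i=1}^n\min\{\Inf_i(f),\,1-\Inf_i(f)\}.
\]

To define this class, let $f$ be monotone increasing. Say that $j$ is \emph{at least as desirable} as $i$ if $j=i$, or if
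\begin{equation}\label{eq:desire}
 f(x_{j=1,\,i=-1})\ge f(x_{j=-1,\,i=1})\qquad\text{for all }x.
\end{equation}
A \emph{desirability chain} is a list of coordinates, each at least as desirable as all that follow it. A Boolean function has \emph{width at most $w$} if, after some inputs are negated, it is monotone and its coordinates can be partitioned into at most $w$ desirability chains. It is \emph{regular} if one chain suffices. Any linear threshold function $\operatorname{sgn}(\sum_ia_ix_i-\theta)$ is regular: after negations all $a_i$ are nonnegative, and then $a_j\ge a_i$ implies \eqref{eq:desire}.

Put
\[
 C_0=\log(24e^3)<8.914.
\]

\begin{mainthm}\label{thm:main}
If $f$ is regular, and in particular if $f$ is a linear threshold function, then
\[
 \HH(f)\le C_0\,\D(f).
\]
Moreover, each function $g=\chi_Uf$ with $U\subseteq[n]$ obeys
\[
 \HH(g)\le C_0\,\I(g),\qquad \HH(g)\le4C_0\bigl(\I(g)-\Var(g)\bigr).
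\]
\end{mainthm}

This is the main theorem of \cite{Shmalo26}, where the constant is $\log\bigl((4+e)\pi^2e^2\bigr)=8.936\ldots$. That constant exceeds $C_0$, since $24e<65.3<6.7\cdot9.8<(4+e)\pi^2$. The numerical gain is incidental; our purpose is a simpler proof. With one additional step, the proof also handles functions built from several regular functions.

\begin{mainthm}\label{thm:combinations}
Let $f=F(h_1,\ldots,h_m)$, where $F:\bits^m\to\bits$ is arbitrary and each $h_\ell:\bits^n\to\bits$ has width at most $w$. Then all three inequalities of Theorem~\ref{thm:main} hold with $C_0$ replaced by
\[
 C_0+3\log m+\log w.
\]
\end{mainthm}

The corresponding coefficients in \cite{Shmalo26} are $11.238+3.4\log m+\log w$ for the bound by $\I(f)$ and $11.460+4.4\log m+\log w$ for the bound by $\D(f)$. We do not treat the further results of that paper on read-$k$ unions, biased measures and selectors.

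\subsection{Earlier work}

FEI for symmetric functions, including majority, is due to O'Donnell, Wright and Zhou \cite{OWZ11}. For linear threshold functions, the bound $\HH(f)=O(\sqrt n)$ appears in \cite{CKLS16}, and FEI for random weights in \cite{CKKLS18}. The general bounds of Kelman, Kindler, Lifshitz, Minzer and Safra \cite{KKLMS20} and of Han \cite{Han25} lose a factor $\log n$ on majority. Paraashar and Saurabh \cite{PS26} give a recent account of the known cases.

The only earlier proof we know for all linear threshold functions is Shmalo's \cite[Sections~2--4]{Shmalo26}. It shows that pivotal sets are antichains, applies Sperner's theorem to obtain a noise estimate, and integrates over the noise rate. This compares the rank of a coordinate in $[n]$ with its rank in the Fourier set. A reference measure on each Fourier level is then built from Euler's product for $\sinh$, and the entropy of the level is bounded separately.

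We retain from \cite{Shmalo26} the plan of charging each element of a Fourier set by means of its more desirable predecessors. We also retain the passage from $\I$ to $\D$ by a character, including Lemma~\ref{lem:characters}. Our tail bound \eqref{eq:tail} could be deduced from the case $t=1$ of \cite[Lemma~3.3]{Shmalo26}; we obtain it directly from Parseval's identity. The new point is that this single bound, for the interval just before each coordinate, already controls the entropy. Antichains, noise, the rank comparison and the decomposition into levels are then unnecessary.

The other ingredients are familiar. Wan, Wright and Wu \cite{WWW14} developed the view of FEI as a coding problem. The treatment of the empty set in Lemma~\ref{lem:empty} goes back to \cite{OWZ11}; see also \cite[Lemma~1.5]{WWW14}. Describing a set by its gaps, and an integer by a word of logarithmic length, are classical devices of data compression \cite{Golomb66,Elias75}. The ordering used for Theorem~\ref{thm:combinations} is the round-robin rule of fair division.

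\subsection{The argument}

Order the coordinates by desirability, and draw a set $S$ with probability $\wh f(S)^2$. The gap before an element $i$ is at least $k$ exactly when $S$ meets the interval of length $k$ ending at $i$ in the single point $i$. The probability of this event is the mean square of the influence of $i$ after the coordinates outside the interval are fixed at random. In every such restriction, $i$ has the smallest of $k$ influences whose squares sum to at most $1$. Hence, given $i\in S$, the gap is at least $k$ with probability at most $k^{-1/2}$.

The logarithm of a gap therefore has bounded mean, and listing the gaps takes $O(\E|S|)=O(\I(f))$ bits on average. The edge-isoperimetric inequality pays for announcing whether the list is empty.

\section{Fourier and entropy preliminaries}

Everything in this section is known; see \cite{OD14} for the Fourier identities. The \emph{spectral sample} $\cS_f$ of a Boolean function $f$ is the random set with $\P(\cS_f=S)=\wh f(S)^2$. It satisfies
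\[
 \P(i\in\cS_f)=\Inf_i(f),\qquad \E|\cS_f|=\I(f),\qquad \P(\cS_f\ne\varnothing)=\Var(f).
\]
The derivative $\frac12(f(x_{i=1})-f(x_{i=-1}))$ has mean $\wh f(\{i\})$ and mean absolute value $\Inf_i(f)$. Thus
\begin{equation}\label{eq:singleton}
 |\wh f(\{i\})|\le\Inf_i(f),\qquad\text{and}\qquad
 \wh f(\{i\})=\Inf_i(f)\ \text{ if $f$ is monotone}.
\end{equation}

For $W\subseteq[n]$ and an assignment $z$ to the coordinates outside $W$, let $f_z$ be the resulting function on $\bits^W$. If $i\in W$ and $z$ is uniform, then
\begin{equation}\label{eq:restriction}
 \E_z\Inf_i(f_z)=\Inf_i(f),\qquad
 \E_z\,\wh{f_z}(\{i\})^2=\P\bigl(\cS_f\cap W=\{i\}\bigr).
\end{equation}
The second identity is Parseval's identity for $\wh{f_z}(\{i\})=\sum_{R\subseteq[n]\setminus W}\wh f(R\cup\{i\})\chi_R(z)$, viewed as a function of $z$.

Gibbs' inequality states that $\HH(f)\le\E\log(1/Q(\cS_f))$ whenever $Q\ge0$ and $\sum_SQ(S)\le1$. We write $H_2$ for the binary entropy function.

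\begin{lemma}[The empty set]\label{lem:empty}
Every Boolean function satisfies $H_2(\Var(f))\le2\I(f)$.
\end{lemma}
\begin{proof}
Assume that $f$ is nonconstant, and put $p=\P(f=1)$ and $v=\Var(f)=4p(1-p)$. The edge-isoperimetric inequality states that $\I(f)\ge2p\log(1/p)$. We recall its usual entropy proof: if $X$ is uniform on $f^{-1}(1)$, then
\[
 n-\log\frac1p=H(X)\ge\sum_iH\bigl(X_i\mid(X_j)_{j\ne i}\bigr)
 =\sum_i\left(1-\frac{\Inf_i(f)}{2p}\right).
\]
Average the inequalities for $f$ and $-f$ with weights $1-p$ and $p$. This gives
\[
 2\I(f)\ge v\log\frac4v\ge v\log\frac ev\ge H_2(v),
\]
where the last step is $(1-v)\ln\frac1{1-v}\le v$.
\end{proof}

\begin{lemma}[Characters]\label{lem:characters}
Let $f$ be Boolean and $g=\chi_Uf$. Then
\[
 \HH(g)=\HH(f),\qquad \D(f)\le\I(g),\qquad \D(f)\le4\bigl(\I(g)-\Var(g)\bigr).
\]
If $U=\{i:\Inf_i(f)>1/2\}$, then $\I(g)=\D(f)$.
\end{lemma}
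\begin{proof}
The sample $\cS_g$ is distributed as $\cS_f\mathbin{\triangle}U$. So the entropies agree, and $\alpha_i=\Inf_i(g)$ equals $\Inf_i(f)$ for $i\notin U$ and $1-\Inf_i(f)$ for $i\in U$. This gives $\D(f)=\D(g)\le\I(g)$ and the final assertion. By \eqref{eq:singleton},
\[
 \min\{\alpha_i,1-\alpha_i\}\le2(\alpha_i-\alpha_i^2)\le2\,\P\bigl(i\in\cS_g,\ |\cS_g|\ge2\bigr).
\]
The sum of the right side over $i$ is at most $4\,\E\max\{|\cS_g|-1,0\}=4(\I(g)-\Var(g))$.
\end{proof}

\section{Restrictions and gaps}

For $S=\{i_1<\cdots<i_r\}\subseteq[n]$, put $i_0=0$ and define the \emph{gap} before $i_j$ by
\[
 \gamma_{i_j}(S)=i_j-i_{j-1}.
\]
Thus $1\le\gamma_i(S)\le i$ for $i\in S$, and the sequence of gaps determines $S$. For $1\le k\le i$, let
\[
 W_{i,k}=\{i-k+1,\ldots,i\}.
\]
Of the next three lemmas, only the first, a standard observation, involves desirability.

\begin{lemma}[Influence of a late coordinate]\label{lem:late}
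Let $h$ be a monotone Boolean function in which at least $k$ coordinates, counting $i$, are at least as desirable as $i$. Then $\Inf_i(h)\le k^{-1/2}$.
\end{lemma}
\begin{proof}
For each such coordinate $j\ne i$,
\[
 \wh h(\{j\})-\wh h(\{i\})=\tfrac12\,\E\bigl[h(x_{j=1,\,i=-1})-h(x_{j=-1,\,i=1})\bigr]\ge0.
\]
Since $\wh h(\{i\})=\Inf_i(h)\ge0$, Parseval's identity gives $k\Inf_i(h)^2\le\sum_j\wh h(\{j\})^2\le1$.
\end{proof}

\begin{lemma}[Long gaps]\label{lem:gap}
Let $g$ be Boolean. If $\Inf_i(g_z)\le\delta$ for every assignment $z$ outside $W_{i,k}$, then
\[
 \P\bigl(i\in\cS_g,\ \gamma_i(\cS_g)\ge k\bigr)\le\delta\Inf_i(g).
\]
\end{lemma}
\begin{proof}
The event is $\cS_g\cap W_{i,k}=\{i\}$. By \eqref{eq:singleton} and \eqref{eq:restriction}, its probability is
\[
 \E_z\,\wh{g_z}(\{i\})^2\le\E_z\Inf_i(g_z)^2\le\delta\,\E_z\Inf_i(g_z)=\delta\Inf_i(g).\qedhere
\]
\end{proof}

\begin{lemma}[Gap coding]\label{lem:code}
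Let $q(1),q(2),\ldots$ be positive numbers with sum at most $1/2$. Every Boolean function $g$ satisfies
\[
 \HH(g)\le2\I(g)+\E\sum_{i\in\cS_g}\log\frac1{q(\gamma_i(\cS_g))}.
\]
\end{lemma}
\begin{proof}
Put $v=\Var(g)$ and
\[
 Q(\varnothing)=1-v,\qquad Q(S)=v\prod_{i\in S}q(\gamma_i(S))\quad(S\ne\varnothing).
\]
Distinct sets have distinct gap sequences, so the sets of size $r\ge1$ have total mass at most $v(\sum_kq(k))^r\le v2^{-r}$. Hence $\sum_SQ(S)\le1$, and Gibbs' inequality applies. The factors $1-v$ and $v$ contribute $H_2(v)$, which is at most $2\I(g)$ by Lemma~\ref{lem:empty}.
\end{proof}

\section{Regular functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Negating and permuting inputs changes neither $\HH$ nor $\D$. We may therefore assume that $f$ is monotone and that $1,\ldots,n$ is a desirability chain. Let $U=\{i:\Inf_i(f)>1/2\}$, $g=\chi_Uf$ and $\cS=\cS_g$. We claim that, for every $i$,
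\begin{equation}\label{eq:loggap}
 \E\bigl[\mathbf1_{i\in\cS}\ln\gamma_i(\cS)\bigr]\le2\Inf_i(g).
\end{equation}

If $i\in U$, Lemma~\ref{lem:late} gives $1/2<i^{-1/2}$. Then $\gamma_i\le i<4$, and \eqref{eq:loggap} holds because $\ln4<2$.

Let $i\notin U$, let $1\le k\le i$, and fix an assignment $z$ outside $W_{i,k}$. The restriction $f_z$ is monotone, and each of its $k$ coordinates is at least as desirable as $i$. Since $\chi_U$ does not depend on $x_i$, Lemma~\ref{lem:late} gives $\Inf_i(g_z)=\Inf_i(f_z)\le k^{-1/2}$. By Lemma~\ref{lem:gap} with $k=\lceil t\rceil$,
\begin{equation}\label{eq:tail}
 \P\bigl(i\in\cS,\ \gamma_i(\cS)\ge t\bigr)\le t^{-1/2}\Inf_i(g)\qquad\text{for all real }t\ge1;
\end{equation}
for $t>i$ the event is empty. Integrating against $dt/t$ over $[1,\infty)$ proves \eqref{eq:loggap}.

Now apply Lemma~\ref{lem:code} with $q(k)=k^{-3/2}/6$. This is allowed because $\sum_kk^{-3/2}\le1+\int_1^\infty t^{-3/2}\,dt=3$. Using \eqref{eq:loggap}, we obtain
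\[
 \HH(g)\le(2+\log6)\,\I(g)+\frac32\,\E\sum_{i\in\cS}\log\gamma_i(\cS)
 \le(2+\log6+3\log e)\,\I(g)=C_0\,\I(g).
\]
By Lemma~\ref{lem:characters}, this says that $\HH(f)\le C_0\D(f)$. The same lemma, for an arbitrary set $U$, gives the other two inequalities.
\end{proof}

\section{Boolean combinations}

Regularity entered the preceding proof only through a bound on the last influence in each interval. We first allow a loss in that bound.

\begin{proposition}\label{prop:criterion}
Let $f$ be Boolean and $A\ge1$. Suppose that
\begin{equation}\label{eq:criterion}
 \Inf_i(f_z)\le\sqrt{A/k}
\end{equation}
for all $1\le k\le i\le n$ and all assignments $z$ outside $W_{i,k}$. Then $\HH(f)\le(C_0+\log A)\,\D(f)$.
\end{proposition}
\begin{proof}
Define $U$, $g$ and $\cS$ as before, and write $\ln^+=\max\{\ln,0\}$. In place of \eqref{eq:loggap} we have
\begin{equation}\label{eq:loggapA}
 \E\bigl[\mathbf1_{i\in\cS}\ln^+(\gamma_i(\cS)/A)\bigr]\le2\Inf_i(g).
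\end{equation}
Indeed, for $i\in U$, averaging \eqref{eq:criterion} over $z$ with $k=i$ gives $1/2<\sqrt{A/i}$, so $\gamma_i/A<4$. For $i\notin U$, Lemma~\ref{lem:gap} gives $\P(i\in\cS,\ \gamma_i(\cS)\ge At)\le t^{-1/2}\Inf_i(g)$ for $t\ge1$, and we integrate against $dt/t$.

The function $q(t)=\frac1{6A}\min\{1,(A/t)^{3/2}\}$ is nonincreasing, so $\sum_{k\ge1}q(k)\le\int_0^\infty q(t)\,dt=1/2$. Also
\[
 \log\frac1{q(k)}=\log(6A)+\frac32(\log e)\ln^+\frac kA.
\]
Lemma~\ref{lem:code} and \eqref{eq:loggapA} yield $\HH(g)\le(2+\log(6A)+3\log e)\,\I(g)$, and Lemma~\ref{lem:characters} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:combinations}]
The functions $h_1,\ldots,h_m$ supply at most $mw$ desirability chains in all. Let these chains take turns in a fixed cyclic order. On its turn, a chain selects its earliest coordinate that no chain has yet selected, or passes if there is none. Relabel the coordinates $1,\ldots,n$ in order of selection.

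Fix $1\le k\le i\le n$ and $\ell$, and let $\Lambda$ be the chain of $h_\ell$ that contains $i$. While $i$ remains unselected, $\Lambda$ never passes, and whatever it selects is at least as desirable as $i$ for $h_\ell$. Any $mw$ consecutive selections made before $i$ span a turn of $\Lambda$, and so include such a coordinate. Counting $i$ itself, the interval $W_{i,k}$ therefore contains at least
\[
 1+\left\lfloor\frac{k-1}{mw}\right\rfloor\ge\frac k{mw}
\]
coordinates that are at least as desirable as $i$ for $h_\ell$.

Let $z$ be an assignment outside $W_{i,k}$. Negating inputs does not affect influences, so Lemma~\ref{lem:late} gives $\Inf_i((h_\ell)_z)\le\sqrt{mw/k}$. A flip that changes $f$ must change some $h_\ell$. Hence
\[
 \Inf_i(f_z)\le\sum_{\ell=1}^m\Inf_i((h_\ell)_z)\le\sqrt{m^3w/k}.
\]
Apply Proposition~\ref{prop:criterion} with $A=m^3w$, and then Lemma~\ref{lem:characters}.
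\end{proof}

\section{Further consequences and questions}

When the components share one desirability order, no merging is needed. The following improves the coefficient $11.238+2.4\log m$ of \cite[Corollary~4.3]{Shmalo26}.

\begin{corollary}
Let $f(x)=\varphi(\sum_ia_ix_i)$, where $\varphi:\mathbb R\to\bits$ changes sign at most $m\ge1$ times along the attained values of the sum. Then $\HH(f)\le(C_0+2\log m)\,\D(f)$.
\end{corollary}
\begin{proof}
The value of $f$ is determined by at most $m$ threshold functions with the weights $a_i$. Order the coordinates by decreasing $|a_i|$. Applying Lemma~\ref{lem:late} to the restrictions of each threshold function and summing gives \eqref{eq:criterion} with $A=m^2$.
\end{proof}

The exponent in \eqref{eq:tail} is optimal. For majority on an odd number $n$ of bits, the conditional probability that $\gamma_n=n$, given $n\in\cS$, equals $\Inf_n\sim\sqrt{2/(\pi n)}$. The constant $C_0$ is not optimal: using $\sum_kk^{-3/2}<2.613$ in the proof of Theorem~\ref{thm:main} already lowers it to $8.72$. For the conjunction of $n$ bits, $\HH/\D$ tends to $4$. We do not know the best constant for regular functions.

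\begin{thebibliography}{99}

\bibitem{CKKLS18}
S.~Chakraborty, S.~Karmalkar, S.~Kundu, S.~V. Lokam and N.~Saurabh,
\emph{Fourier entropy-influence conjecture for random linear threshold functions},
Proc. LATIN 2018.

\bibitem{CKLS16}
S.~Chakraborty, R.~Kulkarni, S.~V. Lokam and N.~Saurabh,
\emph{Upper bounds on Fourier entropy},
Theoret. Comput. Sci. \textbf{654} (2016), 92--112.

\bibitem{Elias75}
P.~Elias,
\emph{Universal codeword sets and representations of the integers},
IEEE Trans. Inform. Theory \textbf{21} (1975), 194--203.

\bibitem{FK96}
E.~Friedgut and G.~Kalai,
\emph{Every monotone graph property has a sharp threshold},
Proc. Amer. Math. Soc. \textbf{124} (1996), 2993--3002.

\bibitem{Golomb66}
S.~W. Golomb,
\emph{Run-length encodings},
IEEE Trans. Inform. Theory \textbf{12} (1966), 399--401.

\bibitem{Han25}
X.~Han,
\emph{A new bound for the Fourier-entropy-influence conjecture},
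arXiv:2312.08271.

\bibitem{KKLMS20}
E.~Kelman, G.~Kindler, N.~Lifshitz, D.~Minzer and M.~Safra,
\emph{Towards a proof of the Fourier--entropy conjecture?},
arXiv:1911.10579.

\bibitem{OD14}
R.~O'Donnell,
\emph{Analysis of Boolean Functions},
Cambridge University Press, 2014.

\bibitem{OWZ11}
R.~O'Donnell, J.~Wright and Y.~Zhou,
\emph{The Fourier entropy--influence conjecture for certain classes of Boolean functions},
Proc. ICALP 2011, 330--341.

\bibitem{PS26}
M.~Paraashar and N.~Saurabh,
\emph{Fourier entropy bounds via approximations},
arXiv:2611.06451.

\bibitem{Shmalo26}
Y.~Shmalo,
\emph{Fourier entropy of threshold functions and their compositions},
arXiv:2610.16069.

\bibitem{WWW14}
A.~Wan, J.~Wright and C.~Wu,
\emph{Decision trees, protocols, and the Fourier entropy-influence conjecture},
Proc. ITCS 2014; arXiv:1312.3003.

\end{thebibliography}
\end{document}
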